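# Yang's Hilbert–Schmidt conjecture is true for one generator and false for two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1999 R. Yang conjectured that every finitely generated submodule of the Hardy space over the bidisc is Hilbert–Schmidt. We prove the conjecture for one generator, with an exact determinant formula, and disprove it for two. For $2\le p_1,p_2\le\infty$, every pair in $H^{p_1}\times H^{p_2}$ generates a Hilbert–Schmidt submodule if and only if $1/p_1+1/p_2\le 1/2$. In the counterexamples, $zM+wM$ is not even closed. We also characterize the finitely generated Hilbert–Schmidt submodules by the nonvanishing of an annihilator ideal.

## 1. Introduction

Write $H^p=H^p(\mathbb D^2)$, with variables $z,w$, and $H^p(\mathbb C^r)=H^p\otimes\mathbb C^r$. All Lebesgue measures are normalized. A *submodule* is a closed subspace $M\subset H^2(\mathbb C^r)$ invariant under multiplication by $z$ and $w$. These multiplications define isometries $R_z,R_w$ on $M$. The submodule generated by $f_1,\dots,f_n$ is denoted $[f_1,\dots,f_n]$. The *core operator* [GY] of $M$ is
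$$C_M=I-R_zR_z^*-R_wR_w^*+R_zR_wR_z^*R_w^*,$$
and $M$ is called *Hilbert–Schmidt* if $C_M$ is a Hilbert–Schmidt operator.

**Conjecture** (Yang [Y1]; see [Y3, Conjecture 4]). Every finitely generated submodule of $H^2$ is Hilbert–Schmidt.

Luo, Izuchi and Yang [LIY, §1] also raise the question whether $zM+wM$ is closed for every submodule $M$.

### Previous results

Yang proved the conjecture for submodules generated by polynomials [Y1], and under a condition on the essential spectra of the compressed shifts [Y2]. It was later proved for finitely generated submodules containing

- $z-\varphi(w)$, with $\varphi$ a finite Blaschke product, by Luo, Izuchi and Yang [LIY];
- $\theta(z)-\varphi(w)$, with $\theta,\varphi$ finite Blaschke products, by Zu, Yang and Lu [ZYL];
- any nonzero polynomial, by Wang, Zhao and Zhu [WZZ, Theorem 5.1].

Lu and Zu [LZ] recently analysed the submodules generated by one homogeneous polynomial, using Verblunsky coefficients and Mahler measure. To my knowledge, the conjecture was open even for one arbitrary generator.

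### New results

**Theorem A.** Let $2\le p_1,p_2<\infty$ and $1/p_1+1/p_2>1/2$. For a dense set of pairs $(f_1,f_2)\in H^{p_1}\times H^{p_2}$, the submodule $M=[f_1,f_2]$ has the property that $zM+wM$ is not closed. In particular, $(R_z,R_w)$ is not Fredholm and $C_M$ is not compact.

This disproves the conjecture and answers the closedness question negatively. Two generators are necessary for a counterexample.

**Theorem B.** For every nonzero $f\in H^2$, the submodule $M=[f]$ is Hilbert–Schmidt, and
$$\|C_M\|_{HS}^2\le 1+2\Big(\log\int_{\mathbb T^2}|f|^2-\int_{\mathbb T^2}\log|f|^2\Big).$$
Moreover, the commutator $X=R_z^*R_w-R_wR_z^*$ satisfies
$$\det(I-X^*X)=\frac{\exp\int_{\mathbb T^2}\log|f|^2}{\operatorname{dist}(f,zM+wM)^2}.$$

The *fibre dimension* of a nonzero submodule $M\subset H^2(\mathbb C^r)$ is
$$m=\max_{\lambda\in\mathbb D^2}\dim\{f(\lambda):f\in M\}.$$
A *frame at* $\lambda$ is a tuple $g_1,\dots,g_m\in M$ whose values at $\lambda$ are linearly independent. By Lemma 3 below, there is no loss in taking $\lambda=0$.

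**Theorem C.** Let $M\subset H^2(\mathbb C^r)$ be a finitely generated submodule with a frame $g_1,\dots,g_m$ at $0$. Put $N=\overline{zM+[g_1,\dots,g_m]}$. Then $M$ is Hilbert–Schmidt if and only if the ideal
$$\operatorname{Ann}(M/N)=\{\phi\in H^\infty(\mathbb D):\phi(w)M\subset N\}$$
is nonzero.

**Theorem D.** Let $M\subset H^2(\mathbb C^r)$ have fibre dimension $m\ge1$, and let $p,q\in[2,\infty]$ satisfy $1/p+m/q\le1/2$. Suppose that $M$ is generated by finitely many elements of $H^p(\mathbb C^r)$ and has, at some point, a frame in $H^q(\mathbb C^r)$. Then $M$ is Hilbert–Schmidt.

Thus the conjecture holds whenever $M$ contains a nonzero bounded function, which includes the results of [LIY, ZYL, WZZ] quoted above. It also holds whenever the generators lie in $H^4$, and by Theorem A the exponent $4$ is sharp. Theorems A, B and D together give the following dichotomy.

**Corollary.** Let $2\le p_1,p_2\le\infty$. Then $[f_1,f_2]$ is Hilbert–Schmidt for all $(f_1,f_2)\in H^{p_1}\times H^{p_2}$ if and only if $1/p_1+1/p_2\le1/2$.

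### Method

Theorems C and D draw on the method of Didas, Eschmeier, Hartz and Scherer [DEHS] for quotients of the Drury–Arveson space. Following Sz.-Nagy and Foias, they use the identity $\Theta\operatorname{adj}\Theta=(\det\Theta)I$ to place minors of a generating multiplier in the annihilator of the quotient. The annihilator then controls the spectrum.

We apply the same identity to a matrix of unbounded generators and reduce it modulo $z$. The resulting annihilator controls a trace (Theorems C and D). The argument needs certain products to lie in $H^2$, and Theorem A shows that this requirement is essential.

The counterexample draws on two classical constructions. One is that of Bergman invariant subspaces of index two [H, HRS]. The other is Rudin's use of infinitely many discs through the origin to obtain a submodule without nonzero bounded functions [R].

## 2. Preliminaries

The three lemmas of this section are standard; compare [Y2, GY, WZZ]. For a contraction $T$ and any orthonormal basis $(e_j)$, put
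$$\tau(T)=\operatorname{tr}(I-T^*T)=\sum_j(1-\|Te_j\|^2)\in[0,\infty].$$
For a submodule $M$, let $W=M\ominus zM$, and let $F=P_WR_w|_W$ be Yang's *fringe operator*.

**Lemma 1.**

(a) $zM+wM=zM\oplus FW$, and $X^*X=(I-F^*F)\oplus0$ on $W\oplus zM$.

(b) $\|C_M\|_{HS}^2=\tau(F)+\tau(F^*)$. If $M$ has $n$ generators, then $\|C_M\|_{HS}^2\le n+2\tau(F)$.

(c) If $C_M$ is compact, then $zM+wM$ is closed.

*Proof.* Part (a) follows from $wM=wW+zwM$, $XR_z=0$ and $X|_W=R_z^*R_w|_W$.

Put $P=P_W$ and $P'=R_wPR_w^*$. Then
$$C_M=P-P'=P(I-P')-(I-P)P'.$$
The last two operators have orthogonal ranges. Their squared Hilbert–Schmidt norms are $\tau(F^*)$ and $\tau(F)$. Since $F^*F$ and $FF^*$ are unitarily equivalent off their kernels, $\tau(F^*)\le\tau(F)+\dim\ker F^*$. The space $\ker F^*=M\ominus(zM+wM)$ is spanned by the projections of the generators. This proves (b).

If $C_M$ is compact, so is $I-FF^*=PC_M|_W$. Then $FW$ has finite codimension and is closed, so (a) gives (c). ∎

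**Lemma 2.** If $a\in H^s$, $f\in H^t(\mathbb C^r)$ and $1/s+1/t\le1/2$, then $af\in[f]$. In particular, submodules are invariant under $H^\infty$.

*Proof.* The Fejér means $a_k$ of $a$ are polynomials. They converge to $a$ in $L^s$ if $s<\infty$, and boundedly in measure if $s=\infty$. Hence $a_kf\to af$ in $L^2$. ∎

**Lemma 3.** Let $\sigma(z,w)=(\sigma_1(z),\sigma_2(w))$, where $\sigma_1,\sigma_2$ are disc automorphisms, and let $Kf=f\circ\sigma$. Then $K[f_1,\dots,f_n]=[Kf_1,\dots,Kf_n]$, and $KM$ is Hilbert–Schmidt if and only if $M$ is.

*Proof.* The operator $K$ is invertible on each $H^p$, so the first assertion follows from Lemma 2.

Extend $C_M$ by zero to $H^2(\mathbb C^r)$. For the Szegő kernels $k_\lambda$ and $\xi,\eta\in\mathbb C^r$,
$$\langle C_Mk_\mu\xi,k_\lambda\eta\rangle=\frac{\langle P_Mk_\mu\xi,k_\lambda\eta\rangle}{\langle k_\mu,k_\lambda\rangle}.$$
The unitary $J=(\sigma_1'\sigma_2')^{1/2}K$ maps $M$ onto $KM$, and $J^*k_\lambda$ is a nonzero multiple of $k_{\sigma(\lambda)}=K^*k_\lambda$. So the displayed ratio for $KM$ at $(\lambda,\mu)$ equals the ratio for $M$ at $(\sigma(\lambda),\sigma(\mu))$. Therefore $C_{KM}=KC_MK^*$. ∎

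## 3. Two trace estimates for cyclic contractions

**Lemma 4.** Let $T$ be a contraction with cyclic vector $x$. Put
$$\delta_k=\inf\{\|Q(T)x\|:Q\text{ monic of degree }k\},$$
and suppose that $\delta=\inf_{k\ge0}\delta_k>0$. Then
$$\tau(T)\le2\log\frac{\|x\|}{\delta},\qquad \det(T^*T)=\frac{\delta^2}{\operatorname{dist}(x,\operatorname{ran}T)^2}.$$

*Proof.* The sequence $\delta_k$ is nonincreasing, and the vectors $T^kx$ are linearly independent. Let $V_k=\operatorname{span}\{x,\dots,T^{k-1}x\}$ and $\epsilon_k=\operatorname{dist}(x,TV_k)$. Writing $G$ for the Gram determinant, we have
$$G(x,\dots,T^{k-1}x)\,\delta_k^2=G(x,\dots,T^kx)=G(Tx,\dots,T^kx)\,\epsilon_k^2.$$
Hence the compression $A_k$ of $T^*T$ to $V_k$ has determinant $\delta_k^2/\epsilon_k^2$. Since $1-s\le-\log s$,
$$\operatorname{tr}(I-A_k)\le-\log\det A_k\le2\log(\|x\|/\delta).$$
The spaces $V_k$ increase and have dense union, so the bound on $\tau(T)$ follows.

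The compressions of $I-T^*T$ to $V_k$ now converge in trace norm. Thus $\det A_k\to\det(T^*T)$. Finally, $\epsilon_k\ge\delta_k\ge\delta$ because $\det A_k\le1$, and $\epsilon_k\to\operatorname{dist}(x,\operatorname{ran}T)$. ∎

A completely nonunitary contraction $T$ is of *class $C_0$* if $\phi(T)=0$ for some nonzero $\phi\in H^\infty(\mathbb D)$. The next lemma is part of the classical theory of this class (see [B, Chapter VI]). We include a proof.

**Lemma 5.** If $T$ is cyclic and of class $C_0$, then $\tau(T)<\infty$.

*Proof.* By [SFBK, §III.4], $T^k\to0$ strongly and $\theta(T)=0$ for some inner function $\theta$. We may therefore regard $T$ as a restriction of the backward shift $B$ on a vector-valued Hardy space of the disc. Let $x$ be a cyclic vector, and write $\theta=w^\nu\theta_0$ with $\theta_0(0)\ne0$.

By Carathéodory's theorem, there are finite Blaschke products $b_j\to\theta_0$ locally uniformly. All these functions have $H^2(\mathbb D)$-norm one, so they converge in norm, and hence boundedly in measure on $\mathbb T$. Put $u_j=w^\nu b_j$. Then $u_j(B)x\to\theta(B)x=0$. Since $u_j(B)$ is a coisometry, the vectors
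$$x_j=x-u_j(B)^*u_j(B)x$$
satisfy $u_j(B)x_j=0$ and $x_j\to x$.

The $B$-invariant subspace $E_j$ generated by $x_j$ is annihilated by the numerator of $u_j$. Being cyclic, it is finite-dimensional, and the characteristic polynomial of $B|_{E_j}$ divides that numerator. Triangularizing $B|_{E_j}$ in an orthonormal basis gives
$$\tau(B|_{E_j})\le\sum_{u_j(\lambda)=0}(1-|\lambda|^2)\le\nu-\log|b_j(0)|^2,$$
where zeros are counted with multiplicity.

Consider a finite orthonormal family $e_l=Q_l(B)x$, with polynomials $Q_l$. For large $j$, Gram–Schmidt applied to the vectors $Q_l(B)x_j$ gives orthonormal families in $E_j$ converging to $(e_l)$. Hence
$$\sum_l(1-\|Te_l\|^2)\le\nu-\log|\theta_0(0)|^2.$$
Since $x$ is cyclic, there is an orthonormal basis consisting of vectors of the form $Q(B)x$. This proves the lemma. ∎

## 4. Proof of Theorem B

Let $M=[f]$ and $x=P_Wf$. For $Q\in\mathbb C[z,w]$ we have $P_W(Qf)=Q(0,F)x$, so $x$ is cyclic for $F$. Since $z\mathbb C[z,w]f$ is dense in $zM$, the numbers in Lemma 4 are
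$$\delta_k=\inf\{\|Qf\|_2:Q\in\mathbb C[z,w],\ Q(0,w)\text{ monic of degree }k\}.$$
On $\mathbb T^2$, the functions $\bar w^kQ-1$ arising here are exactly the trigonometric polynomials with spectrum in
$$S_k=\{(a,b):a\ge1,\ b\ge-k\}\cup\{(0,b):-k\le b\le-1\}.$$
These sets increase to the lexicographic half-plane
$$S=\{(a,b):a\ge1\}\cup\{(0,b):b\le-1\}.$$

The Szegő theorem of Helson and Lowdenslager [HL] states that, for $0\le v\in L^1(\mathbb T^2)$,
$$\inf_R\int|1+R|^2v=\exp\int\log v,$$
where $R$ ranges over the trigonometric polynomials with spectrum in $S$. Thus $\delta^2=\exp\int\log|f|^2$. This is positive because $\log|f|\in L^1(\mathbb T^2)$ [R, §3.3].

By Lemma 1(a), $\operatorname{dist}(x,FW)=\operatorname{dist}(f,zM+wM)$. Also $\|x\|\le\|f\|_2$. Both assertions now follow from Lemmas 1 and 4. ∎

## 5. Annihilators

### Proof of Theorem C: sufficiency

Let $0\ne\phi\in\operatorname{Ann}(M/N)$. Extend the frame to a generating set $g_1,\dots,g_n$. Put
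$$N_0=zM,\qquad N_i=\overline{zM+[g_1,\dots,g_i]},\qquad Y_i=N_i\ominus N_{i-1},$$
and let $T_i=P_{Y_i}R_w|_{Y_i}$. Then $W=\bigoplus_{i=1}^nY_i$, and $\|Fy\|\ge\|T_iy\|$ for $y\in Y_i$. Hence
$$\tau(F)\le\sum_{i=1}^n\tau(T_i).$$
By Lemma 1(b), it suffices to show that each term is finite.

The operator $T_i^*$ is a restriction of the adjoint of the pure isometry $R_w|_{N_i}$. Thus $T_i$ is completely nonunitary, and
$$u(T_i)P_{Y_i}h=P_{Y_i}(u(w)h)\qquad(u\in H^\infty(\mathbb D),\ h\in N_i).$$
Since $zN_i\subset N_{i-1}$, the vector $x_i=P_{Y_i}g_i$ is cyclic for $T_i$.

If $i>m$, then $\phi N_i\subset N=N_m\subset N_{i-1}$. So $\phi(T_i)=0$, and Lemma 5 applies.

For $i\le m$ and almost every $\zeta\in\mathbb T$, put
$$v_i(\zeta)=\operatorname{dist}_{\mathbb C^r}\big(g_i(0,\zeta),\operatorname{span}\{g_l(0,\zeta):l<i\}\big).$$
Choose an $m\times m$ minor $\Delta$ of the matrix $(g_1,\dots,g_m)$ with $\Delta(0,0)\ne0$. The Cauchy–Binet formula gives $v_1\cdots v_m\ge|\Delta(0,\cdot)|$. The function $\Delta(0,\cdot)$ is a nonzero element of $H^{2/m}(\mathbb D)$, so its log-modulus is integrable. Since also $v_l\le\|g_l(0,\cdot)\|\in L^2(\mathbb T)$ for each $l$, every $\log v_i$ is integrable.

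Restriction to $z=0$ is contractive on $H^2(\mathbb C^r)$ and annihilates $zM$. Therefore, for every monic polynomial $Q$ in $w$,
$$\|Q(T_i)x_i\|^2=\operatorname{dist}(Qg_i,N_{i-1})^2\ge\int_{\mathbb T}|Q|^2v_i^2\ge\exp\int_{\mathbb T}\log v_i^2>0.$$
Here we used Jensen's inequality and $\int\log|Q|\ge0$. Lemma 4 gives $\tau(T_i)<\infty$. ∎

### Proof of Theorem C: necessity

We use the theorem of Takahashi and Uchiyama [TU]: *if $A$ is a contraction, $A^k\to0$ and $A^{*k}\to0$ strongly, and $\tau(A)<\infty$, then $A$ is of class $C_0$.*

Suppose that $M$ is Hilbert–Schmidt. Let $Y=M\ominus N$ and $T=P_YR_w|_Y$. Then $T^*=R_w^*|_Y=F^*|_Y$. So $T^{*k}\to0$ strongly and $\tau(T^*)\le\tau(F^*)<\infty$.

We claim that $T^k\to0$ strongly. Fix $y\in Y$. In $L^2(\mathbb T^2;\mathbb C^r)$ we have $\|T^ky\|=\operatorname{dist}(y,\bar w^kN)$, and the spaces $\bar w^kN$ increase. It therefore suffices to show that $y\perp\eta$ whenever $\eta\perp w^kN$ for all $k\in\mathbb Z$.

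Write $h_\zeta=h(\cdot,\zeta)$. For each $h\in N$, the integrable function $\zeta\mapsto\langle h_\zeta,\eta_\zeta\rangle$ has all Fourier coefficients zero. Moreover, for $h\in H^2(\mathbb C^r)$ and almost every $\zeta$, the slice $h_\zeta$ is the limit in $H^2(\mathbb D;\mathbb C^r)$ of $h(\cdot,s\zeta)$ as $s\uparrow1$. Consequently the following hold for almost every $\zeta$:

1. $\eta_\zeta$ is orthogonal to $z^ag_{i,\zeta}$ and $z^{a+1}y_\zeta$ for all $a\ge0$ and $i\le m$.
2. The matrix $(g_{1,\zeta},\dots,g_{m,\zeta},y_\zeta)$ has rank at most $m$ throughout $\mathbb D$.
3. The vectors $g_{1,\zeta}(0),\dots,g_{m,\zeta}(0)$ are linearly independent.

Fix such a $\zeta$, and let $\mathcal L$ be the shift-invariant subspace generated by the $g_{i,\zeta}$ and $y_\zeta$. By the Beurling–Lax theorem, $\dim\mathcal L/z\mathcal L$ equals the fibre dimension of $\mathcal L$. By (2), this is at most $m$. By (3), the $g_{i,\zeta}$ are independent modulo $z\mathcal L$. Hence
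$$\mathcal L=z\mathcal L+\operatorname{span}\{g_{1,\zeta},\dots,g_{m,\zeta}\}.$$
Now (1) gives $\eta_\zeta\perp\mathcal L$, so $\eta_\zeta\perp y_\zeta$. Integrating in $\zeta$ proves the claim.

By [TU], $T^*$ is of class $C_0$, and hence so is $T$. Any nonzero $\phi$ with $\phi(T)=0$ belongs to $\operatorname{Ann}(M/N)$. ∎

### Proof of Theorem D

By Lemma 3, we may assume that the frame $g_1,\dots,g_m\in H^q(\mathbb C^r)$ is a frame at $0$. Choose $m$ rows of $(g_1,\dots,g_m)$ forming a matrix $\Theta$ whose determinant $\Delta$ is nonzero at the origin.

Let $f\in H^p(\mathbb C^r)$ be one of the generators of $M$, and let $f'$ consist of its entries in the chosen rows. Put $(a_1,\dots,a_m)^{t}=(\operatorname{adj}\Theta)f'$. Wherever $\Delta\ne0$, the value of $f$ lies in the span of the values of the $g_i$, because the fibre dimension is $m$. The adjugate identity and continuity therefore give
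$$\Delta f=\sum_{i=1}^ma_ig_i.$$

By Hölder's inequality, $\Delta\in H^{q/m}$ and $a_i\in H^s$, where $1/s=1/p+(m-1)/q$. Lemma 2 gives $a_ig_i\in[g_i]$. Write $\Delta=\Delta_0(w)+zb$, with $\Delta_0=\Delta(0,\cdot)$ and $b\in H^{q/m}$. Again by Lemma 2, $bf\in M$. Thus
$$\Delta_0f=\sum_ia_ig_i-zbf\in N.$$

Let $\psi\in H^\infty(\mathbb D)$ be outer with $|\psi|=1/\max(1,|\Delta_0|)$ on $\mathbb T$. Then $\phi=\psi\Delta_0$ is bounded and nonzero, and it multiplies every generator into $N$. So $\phi\in\operatorname{Ann}(M/N)$, and Theorem C applies. ∎

## 6. The counterexample

We now prove Theorem A. For $p<p'<\infty$, the inclusion $H^{p'}\subset H^p$ is continuous with dense range. We may therefore increase the exponents slightly and assume that
$$2<p_1,p_2<\infty,\qquad 1/p_1+1/p_2>1/2.$$
Fix distinct numbers $\alpha_1,\alpha_2,\ldots\in\mathbb T$, and consider the discs
$$L_n=\{(t,\alpha_nt):t\in\mathbb D\}.$$

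### 6.1. A consequence of closed range

Given $f_1,f_2\in H^2$, call $\lambda\in\mathbb D^2$ *free* if there is a constant $c$ such that
$$|Q_1(\lambda)|+|Q_2(\lambda)|\le c\,\|Q_1f_1+Q_2f_2\|_2\qquad(Q_1,Q_2\in\mathbb C[z,w]).\tag{$*$}$$

**Lemma 6.** Let $M=[f_1,f_2]$. Suppose that every point of every $L_n$ is free and that $zM+wM$ is closed. Then $(*)$ holds with a single constant $c$ for all $\lambda$ in a neighbourhood of $0$.

*Proof.* Define $\Phi(\lambda):M\oplus M\oplus\mathbb C^2\to M$ by
$$\Phi(\lambda)(x,y,\xi)=(z-\lambda_1)x+(w-\lambda_2)y+\xi_1f_1+\xi_2f_2.$$
The range of $\Phi(0)$ is closed and dense, so $\Phi(0)$ has a bounded right inverse $\Psi$. On a small ball $\Omega$ about $0$, the function $\Psi(\Phi(\lambda)\Psi)^{-1}$ is a bounded holomorphic right inverse of $\Phi(\lambda)$. Let $e(\lambda):M\to\mathbb C^2$ be its last component.

If $\lambda\in\Omega$ is free, the map $Q_1f_1+Q_2f_2\mapsto(Q_1(\lambda),Q_2(\lambda))$ is well defined and extends continuously to $M$. The extension sends $\Phi(\lambda)(x,y,\xi)$ to $\xi$, so it equals $e(\lambda)$.

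Thus, for fixed $Q_1,Q_2$, the holomorphic function
$$\lambda\longmapsto e(\lambda)(Q_1f_1+Q_2f_2)-(Q_1(\lambda),Q_2(\lambda))$$
vanishes on every $\Omega\cap L_n$. Each homogeneous term of its Taylor series vanishes on infinitely many lines through $0$, and so is zero. The function therefore vanishes on $\Omega$. Since $e$ is bounded on $\Omega$, the lemma follows. ∎

### 6.2. Bergman space tools

Let $A^p$ be the Bergman space of the disc. A separated sequence $\Gamma\subset\mathbb D$ is *sampling for $A^2$* if
$$\|u\|_{A^2}^2\asymp\sum_{\gamma\in\Gamma}(1-|\gamma|^2)^2|u(\gamma)|^2\qquad(u\in A^2).$$
It is *interpolating for $A^p$* if there is a constant $C$ such that, whenever the sum below is finite, some $u\in A^p$ satisfies
$$u(\gamma)=v_\gamma\quad(\gamma\in\Gamma),\qquad\|u\|_{A^p}^p\le C\sum_{\gamma\in\Gamma}(1-|\gamma|^2)^2|v_\gamma|^p.$$
Seip's upper density is
$$D^+(\Gamma)=\limsup_{s\uparrow1}\ \sup_{\sigma\in\operatorname{Aut}\mathbb D}\ \frac{\sum_{1/2<|\sigma(\gamma)|<s}\log(1/|\sigma(\gamma)|)}{\log(1/(1-s))}.$$
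It is clearly Möbius invariant and subadditive. The lower density $D^-$ is defined in the same way with $\liminf$ and $\inf$.

We use the following facts from Seip's theory [S]; see [DS, Chapter 6] for all $p$.

- A separated sequence is interpolating for $A^p$ if $D^+<1/p$. It is sampling for $A^2$ if $D^->1/2$.
- For $a>1$ and $b>0$, the Cayley image $\Gamma(a,b)\subset\mathbb D$ of $\{a^j(bk+i):j,k\in\mathbb Z\}$ is separated and has $D^+=D^-=2\pi/(b\log a)$.

Choose $\Gamma=\Gamma(a,b)$ with density $\beta$, where $1/2<\beta<1/p_1+1/p_2$. Choose integers $0<l_1<l$ with
$$\frac{l_1}{l}\beta<\frac1{p_1},\qquad\frac{l-l_1}{l}\beta<\frac1{p_2}.$$
Each residue class of $j$ modulo $l$ gives a Möbius image of $\Gamma(a^l,b)$, which has density $\beta/l$. Let $\Gamma_1$ be the union of $l_1$ of these classes, and let $\Gamma_2=\Gamma\setminus\Gamma_1$. Then $\Gamma$ is sampling for $A^2$, while $\Gamma_i$ is interpolating for $A^{p_i}$. Sampling the function $1$ shows that $\sum_\Gamma(1-|\gamma|^2)^2<\infty$.

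The next lemma is the argument of [H, HRS].

**Lemma 7.** Let $u_1,u_2\in A^2$ be nonzero, and suppose that $u_i$ vanishes at all but finitely many points of $\Gamma_i$. Then for each $t\in\mathbb D$ there is a constant $c_t$ such that
$$|Q_1(t)|+|Q_2(t)|\le c_t\|Q_1u_1+Q_2u_2\|_{A^2}$$
for all one-variable polynomials $Q_1,Q_2$.

*Proof.* Delete the finitely many exceptional points from $\Gamma$. The remaining sequence is still sampling. Indeed, its sampling operator has closed range and finite-dimensional kernel, and this kernel is zero because it is invariant under multiplication by the variable.

On the remaining sequence, $Q_1u_1$ and $Q_2u_2$ have disjoint supports. Hence
$$\|Q_1u_1\|_{A^2}+\|Q_2u_2\|_{A^2}\le C\|Q_1u_1+Q_2u_2\|_{A^2}.$$
Now apply the maximum principle to $Q_i$ on a small circle about $t$ on which $u_1u_2$ has no zeros. ∎

Define $\rho_nf(t)=f(t,\alpha_nt)$. By the Cauchy–Schwarz inequality in each homogeneous degree, $\rho_n:H^2\to A^2$ is a contraction.

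**Lemma 8.** Let $2<p<\infty$. For $u\in A^p$, let $U$ be the primitive of $u$ with $U(0)=0$, and put
$$E_nu(z,w)=\frac{U(z)-U(\bar\alpha_nw)}{z-\bar\alpha_nw}.$$
Then $\rho_nE_nu=u$, $(z-\bar\alpha_nw)E_nu\in H^\infty$, and $\|E_nu\|_{H^p}\le C_p\|u\|_{A^p}$.

*Proof.* The first assertion is immediate. We have $|u(t)|\le(1-|t|^2)^{-2/p}\|u\|_{A^p}$ and $2/p<1$. Integrating along radii gives $\|U\|_\infty\le C\|u\|_{A^p}$, which proves the second assertion.

Gagliardo's trace theorem $W^{1,p}(\mathbb D)\to W^{1-1/p,p}(\mathbb T)$ [G] gives
$$\iint_{\mathbb T^2}\frac{|U(\zeta)-U(\xi)|^p}{|\zeta-\xi|^p}\le C\int_{\mathbb D}\big(|U|^p+|\nabla U|^p\big).$$
This proves the norm estimate for polynomials $u$. The general case follows by density. ∎

### 6.3. The construction

Let $\mathcal B_0$ be a closed ball of positive radius in $H^{p_1}\times H^{p_2}$ with two properties: its centre $(f_1^{(0)},f_2^{(0)})$ is a pair of polynomials, and $f_1(0,0)f_2(0,0)\ne0$ throughout $\mathcal B_0$. Every nonempty open set contains such a ball. It therefore suffices to find one counterexample in $\mathcal B_0$.

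Put $h_0=1$ and $h_n=\prod_{j=1}^n(z-\bar\alpha_jw)$. For $n\ge1$ we construct closed balls $\mathcal B_n\subset\mathcal B_{n-1}$, with radii in $(0,2^{-n})$ and centres $(f_1^{(n)},f_2^{(n)})$, such that the following hold for $i=1,2$.

**(i)** $f_i^{(n)}-f_i^{(n-1)}\in h_{n-1}H^{p_i}$ and $h_nf_i^{(n)}\in H^\infty$.

**(ii)** $\rho_nf_i^{(n)}$ vanishes at all but finitely many points of $\Gamma_i$.

**(iii)** There are $\mu_n\in\mathbb D^2$ with $|\mu_n|<1/n$ and polynomials $Q_{1,n},Q_{2,n}$ such that $Q_{1,n}(\mu_n)=1$ and
$$\|Q_{1,n}f_1+Q_{2,n}f_2\|_2<1/n\qquad\text{for all }(f_1,f_2)\in\mathcal B_n.$$

Suppose that $\mathcal B_{n-1}$ has been constructed. Then $h_{n-1}f_i^{(n-1)}$ is bounded; this is also true for $n=1$.

*The new centre.* Since the $\alpha_j$ are distinct, $\rho_nh_{n-1}=\kappa t^{n-1}$ with $\kappa\ne0$. Hence $\rho_nf_i^{(n-1)}$ is bounded on $\mathbb D$. For $1/2<s<1$, prescribe on $\Gamma_i$ the values
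$$v_\gamma=\begin{cases}-\dfrac{(\rho_nf_i^{(n-1)})(\gamma)}{\kappa\gamma^{n-1}},&|\gamma|>s,\\[2mm]0,&|\gamma|\le s.\end{cases}$$
These values are bounded independently of $s$, and $\sum_\Gamma(1-|\gamma|^2)^2<\infty$. So they can be interpolated by functions $u_i\in A^{p_i}$ whose norms tend to zero as $s\uparrow1$. Set
$$f_i^{(n)}=f_i^{(n-1)}+h_{n-1}E_nu_i.$$
By Lemma 8, we can fix $s$ so close to $1$ that this pair lies in the interior of $\mathcal B_{n-1}$. The same lemma gives (i). Since
$$\rho_nf_i^{(n)}=\rho_nf_i^{(n-1)}+\kappa t^{n-1}u_i,$$
condition (ii) also holds.

*The new radius.* The function $h_nf_2^{(n)}$ is not identically zero. Choose $\mu_n$ with $|\mu_n|<1/n$ at which it does not vanish. By (i), the determinantal relation
$$\big(h_nf_2^{(n)}\big)f_1^{(n)}+\big(-h_nf_1^{(n)}\big)f_2^{(n)}=0$$
has bounded coefficients. Replace both coefficients by their Fejér means. As the order increases, the left side tends to zero in $H^2$, while the first coefficient tends to a nonzero value at $\mu_n$. After normalizing, we obtain polynomials with
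$$Q_{1,n}(\mu_n)=1,\qquad\|Q_{1,n}f_1^{(n)}+Q_{2,n}f_2^{(n)}\|_2<1/n.$$
By continuity, (iii) holds on every sufficiently small ball $\mathcal B_n\subset\mathcal B_{n-1}$ about the new centre. This completes the induction.

### 6.4. Proof of Theorem A

Let $(f_1,f_2)$ be the common point of the balls $\mathcal B_n$, and let $M=[f_1,f_2]$.

For $k>n$, the polynomial $h_{k-1}$ vanishes on $L_n$. By (i), it follows that $\rho_nf_i=\rho_nf_i^{(n)}$. These functions are nonzero because $f_i(0,0)\ne0$, so by (ii) they satisfy the hypotheses of Lemma 7. Since $\rho_n:H^2\to A^2$ is contractive, every point of every $L_n$ is free.

Suppose that $zM+wM$ were closed. Then Lemma 6 and (iii) would give a constant $c$ such that, for all large $n$,
$$1=|Q_{1,n}(\mu_n)|\le c\,\|Q_{1,n}f_1+Q_{2,n}f_2\|_2<c/n.$$
This is impossible, so $zM+wM$ is not closed.

This space is the range of the last map in the Koszul complex of $(R_z,R_w)$, so the pair is not Fredholm. By Lemma 1(c), $C_M$ is not compact. ∎
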